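\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dM}{\mathrm d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
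\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Cohomology sheaves of compatible Lie algebras]{Cohomology sheaves and the Whitehead lemmas for compatible Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the Liu-Sheng-Bai cohomology of an arbitrary finite dimensional compatible Lie algebra, in all degrees and with all finite dimensional coefficients. The answer is expressed through the coherent sheaves on the projective line that interpolate the Chevalley-Eilenberg cohomologies of the members of the pencil. The same sheaves determine the reduced cohomology. When one member is semisimple, we show that abelian extensions and deformations are governed by the finitely many non-semisimple members. Then we prove that Weyl's theorem fails for every nonzero compatible Lie algebra, and that every such algebra is wild. Finally, we show that a compatible Lie algebra of dimension at least two has a nonsplit abelian extension, except possibly when it is $SL_2$-equivariant and its members are perfect and not semisimple.
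\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two Lie brackets $[-,-]$ and $\{-,-\}$ on a vector space $\g$ form a compatible Lie algebra if the whole pencil $s[-,-]+t\{-,-\}$ consists of Lie brackets. We call the resulting Lie algebras the members of $\g$. These pencils are the linear bi-Hamiltonian structures. Those with a semisimple member have received particular attention in the theory of integrable systems (\cite{GS,Pan}).

Liu, Sheng and Bai \cite{LSB} described compatible Lie algebras by Maurer-Cartan elements and attached cohomology groups $\cH^n(\g,V)$ to a representation $V$. They showed that $\cH^2$ governs infinitesimal deformations and classifies abelian extensions. They also defined reduced groups $\tilde H^n(\g,V)$ and identified them, for suitable coefficients, with the bi-Hamiltonian cohomology of Dubrovin and Zhang \cite{DZ}. Their paper does not say how these groups depend on the members, how the two theories are related, or when they vanish. Recently Garc\'ia-Mart\'inez, Ladra, Leite da Cunha and Lopes \cite{GLLL} used the simple compatible Lie algebra of dimension two to disprove the analogues of the theorems of Weyl and Levi. They also showed that the solvable algebras of dimension two are wild.

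In this paper, we compute both cohomologies in general. The Chevalley-Eilenberg complexes of the members form a complex of vector bundles on $\mathbb P^1$. Its $n$-th cohomology sheaf is the sum of a torsion sheaf of some length $\tau_n$ and of line bundles $\cO(a_{n,i})$. Writing $a_+=\max(a,0)$, we prove for $n\ge2$ that
\[
\dim\cH^n(\g,V)=\tau_n+\sum_i(a_{n,i})_++\sum_i(-a_{n-1,i})_+ .
\]
This comes from a natural short exact sequence (Theorem \ref{thm:main}). A parallel formula gives the reduced cohomology (Theorem \ref{thm:reduced}).

Then we study the Whitehead lemmas. If one member is semisimple, we give a necessary and sufficient condition for $\cH^2(\g,V)=0$ in terms of $H^0$ and $H^1$ of the non-semisimple members. In this case $\dim\cH^2(\g,\g)$ is at least the number of such members, and this bound is attained (Theorem \ref{thm:ss} and Example \ref{ex:so3}). Furthermore, the failure of complete reducibility and the wildness found in dimension two in \cite{GLLL} occur for \emph{every} nonzero compatible Lie algebra (Theorem \ref{thm:weyl}). Finally, if $\dim\g\ge2$, then $\g$ has a nonsplit abelian extension as soon as two members are not isomorphic, or one member is not perfect, or one member is semisimple (Theorem \ref{thm:second}). This last result falls short of the statement for all $\g$ of dimension at least two, which we leave open. For the corresponding question on ordinary Lie algebras, see \cite{Zus}.

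The use of the parameter of the pencil has precedents. Liu and Zhang \cite[Lemma 4.4]{LZ} compute bi-Hamiltonian cohomology, under an acyclicity hypothesis, by a complex over the affine line. Vector bundles on the parameter line of a Poisson pencil are used by Gelfand and Zakharevich \cite{GZ}, and Lie pencils are related to loop algebras in \cite{GS}. Here no acyclicity is assumed, and the degrees of the bundles enter the answer.

Section \ref{sec:pre} fixes notation. Section \ref{sec:main} computes the two cohomologies. Section \ref{sec:ss} treats pencils with a semisimple member. Sections \ref{sec:first} and \ref{sec:second} deal with the first and the second Whitehead lemma for arbitrary pencils.

Throughout, $\K$ is algebraically closed of characteristic $0$. Compatible Lie algebras and their representations are finite dimensional, and $d=\dim\g\ge1$.

\section{The pencil of Chevalley-Eilenberg complexes}\label{sec:pre}

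In this section, we rewrite the complex of \cite{LSB} with polynomial coefficients and collect some facts on the projective line.

Let $W=\K^2$ and $X=\mathbb P(W)$. Let $R_k\subset\K[s,t]$ be the space of forms of degree $k$, and let $F$ be the function field of $X$. A representation of a compatible Lie algebra $\g$ is a triple $(V;\rho,\mu)$ such that, for each $w=(s,t)\in W$, the map $\rho_w=s\rho+t\mu$ is a representation of
\[
\g_w=(\g,\pi_w),\qquad \pi_w(x,y)=[x,y]_w=s[x,y]+t\{x,y\}.
\]
Duals and tensor products are formed member by member. We write $V^\g$ for the space of vectors killed by all $\rho(x)$ and $\mu(x)$, and $\g^2=[\g,\g]+\{\g,\g\}$. For $w\ne0$, the {\bf member} $\g_w$ and its module $V$ depend up to isomorphism only on $p=[w]\in X$, so we also write $\g_p$. We denote by $\g_F$ the generic member, which is a Lie algebra over $F$.

Put $C^n=\Hom(\wedge^n\g,V)$. The Chevalley-Eilenberg differential of $\g_w$ has the form $\dM_w=s\dM_1+t\dM_2$. For $n\ge1$, an $n$-cochain of \cite[\S4.1]{LSB} is a tuple $(\omega_1,\dots,\omega_n)$ in $C^n$. The $i$-th entry of its coboundary is $\dM_1\omega_i+\dM_2\omega_{i-1}$, where $\omega_0=\omega_{n+1}=0$. Identifying the tuple with $\sum_i s^{n-i}t^{i-1}\omega_i$, we obtain
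\begin{equation}\label{eq:LSB}
\fC^n(\g,V)=C^n\otimes R_{n-1},\qquad \delta=\dM_w .
\end{equation}
For $n\ge2$, the cohomology of \eqref{eq:LSB} is $\cH^n(\g,V)$. By \cite[\S4.2]{LSB}, $\cH^2(\g,V)$ classifies the abelian extensions of $\g$ by the representation $V$.

The space of $1$-cocycles is denoted by $\Der(\g,V)$. The $0$-cochains of \cite{LSB} form the space $H^0(\g_{(1,-1)},V)$. Thus $\cH^0(\g,V)=V^\g$, and $\cH^1(\g,V)$ is the quotient of $\Der(\g,V)$ by a copy of $H^0(\g_{(1,-1)},V)/V^\g$. In degree one it therefore suffices to compute $\Der(\g,V)$.

We use the following standard facts.
\begin{itemize}
\item A coherent sheaf on $X$ is the direct sum of a torsion sheaf and of line bundles $\cO(a)$. We have $h^0(\cO(a))=(a+1)_+$, $h^1(\cO(a))=(-a-1)_+$ and $h^0-h^1=\deg+\rk$.
\item The functor $H^1(X,-)$ on quasi-coherent sheaves is right exact, commutes with direct sums and kills torsion sheaves.
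\item A subbundle of a trivial bundle $U\otimes\cO$ has degree at most $0$. If the degree is $0$, it equals $U'\otimes\cO$ for a subspace $U'\subset U$.
\end{itemize}

\section{Cohomologies and reduced cohomologies of compatible Lie algebras}\label{sec:main}

In this section, we introduce the cohomology sheaves of a representation and express both cohomology theories through them.

\subsection{Cohomology sheaves}

The fiber of $\cO(-1)$ at $[w]$ is $\K w$. The formulas
\[
[x\otimes w,y\otimes w]=[x,y]_w\otimes w,\qquad (x\otimes w)v=\rho_w(x)v
\]
make $\g\otimes\cO(-1)$ a bundle of Lie algebras acting on $V\otimes\cO$. Its Chevalley-Eilenberg complex is
\[
\cK:\qquad C^0\otimes\cO\xrightarrow{\dM_w}C^1\otimes\cO(1)\xrightarrow{\dM_w}\cdots\xrightarrow{\dM_w}C^d\otimes\cO(d).
\]

\begin{defi}
The {\bf $n$-th cohomology sheaf} $\cE^n=\cE^n(V)$ of the representation $V$ is the $n$-th cohomology of $\cK$. We write
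\[
\cE^n\cong\cT^n\oplus\bigoplus_{i=1}^{b_n}\cO(a_{n,i}),
\]
where $\cT^n$ is torsion. We denote by $\tau_n$ the length of $\cT^n$, and by $j_n(p)$ the minimal number of generators of its stalk at $p$.
\end{defi}

The sheaf $\cT^n$ is also the torsion of $\coker(\cK^{n-1}\to\cK^n)$. Hence it is given by the elementary divisors of the matrix pencil $\dM_w:C^{n-1}\to C^n$. In particular $\cT^0=0$.

\begin{thm}\label{thm:main}
Let $V$ be a representation of a compatible Lie algebra $\g$.
\begin{itemize}
\item[\rm(1)] For $n\ge2$, there is a natural exact sequence
\[
0\to H^1(X,\cE^{n-1}(-1))\to\cH^n(\g,V)\to H^0(X,\cE^n(-1))\to0,
\]
and
\[
\dim\cH^n(\g,V)=\tau_n+\sum_i(a_{n,i})_++\sum_i(-a_{n-1,i})_+ .
\]
Both statements hold for $n=1$ with $\Der(\g,V)$ in place of $\cH^n(\g,V)$.
\item[\rm(2)] The group $\Ext^1(\K,V)$ of extensions of representations fits into an exact sequence
\[
0\to H^1(X,\cE^0)\to\Ext^1(\K,V)\to H^0(X,\cE^1)\to0 .
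\]
\item[\rm(3)] For all $p\in X$ and $n\ge0$, we have $\dim H^n(\g_p,V)=b_n+j_n(p)+j_{n+1}(p)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $m\in\mathbb Z$. The hypercohomology spectral sequence with $E_2^{i,n}=H^i(X,\cE^n(m))$ is concentrated in the columns $i=0,1$. It gives exact sequences
\begin{equation}\label{eq:hyper}
0\to H^1(X,\cE^{n-1}(m))\to\HH^n(X,\cK(m))\to H^0(X,\cE^n(m))\to0 .
\end{equation}
If $m\ge-1$, no term of $\cK(m)$ has higher cohomology. Then $\HH^*(X,\cK(m))$ is computed by the complex of global sections $C^n\otimes R_{n+m}$.

For $m=-1$ this is \eqref{eq:LSB}, with $0$ in degree $0$. This proves the exact sequence in (1), and taking dimensions gives the formula.

For $m=0$, the first cohomology consists of the $c\in C^1\otimes R_1$ with $\dM_wc_w=0$, modulo the elements $\dM_wv$ with $v\in V$. Such a $c$ is exactly a representation on $V\oplus\K$ of the form $(v,a)\mapsto(\rho_w(x)v+ac_w(x),0)$. Adding $\dM_wv$ amounts to changing the linear splitting. This proves (2).

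The stalk $\cK_p$ is a complex of free modules over a discrete valuation ring, and its reduction is $C^*(\g_p,V)$. So (3) is the universal coefficient theorem.
\end{proof}

For $p=[w]$, choose $w'\notin\K w$. Let $\hat\g_p$ be the Lie algebra $\g[[z]]$ over $\K[[z]]$ with bracket $\pi_{w+zw'}$. It acts on $V[[z]]$ by $\rho_{w+zw'}$. Its cohomology, taken with $\K[[z]]$-linear cochains, is the completed stalk of $\cE^n$ at $p$.

\begin{cor}\label{cor:local}
Let $n\ge2$. If $H^{n-1}(\g_q,V)=H^n(\g_q,V)=0$ for a single point $q\in X$, then restriction of cochains gives an isomorphism
\[
\cH^n(\g,V)\cong\bigoplus_{p\in X}H^n(\hat\g_p,V[[z]]).
\]
For $n=1$, the same holds with $\Der(\g,V)$ on the left.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(3), the sheaves $\cE^{n-1}$ and $\cE^n$ are torsion. Now apply Theorem \ref{thm:main}(1).
\end{proof}

\begin{ex}
Let $\g=W$ and $[x,y]_w=\det(x,y)w$. This is the simple algebra $CL_{2,4}$ of \cite{GLLL}. For $c\in\K$, let $\K_c$ be the one-dimensional representation $\rho_w(x)=c\det(x,w)$. Then
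\[
(\dM_w1)(x)=c\det(x,w),\qquad (\dM_wf)(x,y)=(c-1)\det(x,y)f(w).
\]
Hence $(\cE^0,\cE^1,\cE^2)$ equals $(\cO,\cO,0)$ for $c=0$, equals $(0,\cO(2),\cO(2))$ for $c=1$, and vanishes otherwise. So $\cH^2(\g,\K_c)$ has dimension $2$ for $c=1$ and is zero for $c\ne1$. The counterexample to Levi's theorem in \cite{GLLL} is an extension by $\K_1$.
\end{ex}

\subsection{Reduced cohomologies and bi-Hamiltonian cohomologies}

The reduced cohomology of \cite[\S4.3]{LSB} is
\[
\tilde H^n(\g,V)=\frac{C^n\cap\ker\dM_1\cap\ker\dM_2}{\dM_2(C^{n-1}\cap\ker\dM_1)} .
\]
Let $o=[1:0]$, so that $\g_o=(\g,[-,-])$.

\begin{thm}\label{thm:reduced}
For all $n\ge0$, the group $\tilde H^n(\g,V)$ is the image of the multiplication map $t:\HH^n(X,\cK(-n))\to\HH^n(X,\cK(1-n))$, and
\[
\dim\tilde H^n(\g,V)=\tau_n-j_n(o)+\sum_i(a_{n,i}-n+1)_++\sum_i(n-2-a_{n-1,i})_+ .
\]
For $n=2$, there is an exact sequence
\begin{equation}\label{eq:red2}
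0\to\tilde H^2(\g,V)\to\cH^2(\g,V)\to H^2(\g_o,V).
\end{equation}
\end{thm}

\begin{proof}
The term of $\cK(1-n)$ in degree $n-2$ is a sum of copies of $\cO(-1)$. So the quotient complex formed by the terms of degree at most $n-2$ has no hypercohomology in degrees at least $n-1$. The other terms have no $H^1$. Therefore $\HH^n(X,\cK(1-n))$ is the middle cohomology of
\[
C^{n-1}\to C^n\otimes R_1\to C^{n+1}\otimes R_2 .
\]
Restriction to $o$ sends the class of $s\omega_1+t\omega_2$ to the class of $\omega_1$ in $H^n(\g_o,V)$. A class in the kernel has a representative $t\omega$. Such an element is closed if and only if $\dM_1\omega=\dM_2\omega=0$. It is exact if and only if $\omega=\dM_2f$ with $\dM_1f=0$. Thus the kernel is $\tilde H^n(\g,V)$, which gives \eqref{eq:red2} for $n=2$. By the exact sequence
\[
0\to\cK(-n)\xrightarrow{\ t\ }\cK(1-n)\to C^*(\g_o,V)\to0,
\]
this kernel is also the image of $t$.

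Now let $t$ map the sequence \eqref{eq:hyper} for $m=-n$ to that for $m=1-n$. On the left-hand terms it is onto, and the target has dimension $\sum_i(n-2-a_{n-1,i})_+$. On the right-hand terms it is injective on the sections of the line bundles, and it has rank $\tau_n-j_n(o)$ on the sections of $\cT^n$. Adding these contributions gives the formula.
\end{proof}

Take $V=S^k\g$. The isomorphism of \cite[\S4.3]{LSB} identifies $\tilde H^n(\g,V)$ with the bi-Hamiltonian cohomology of those multivector fields on $\g^*$ whose coefficients are forms of degree $k$. Theorem \ref{thm:reduced} computes these groups. If $[-,-]$ is semisimple, \eqref{eq:red2} shows that the second of them is the whole of $\cH^2(\g,S^k\g)$.

\section{Compatible Lie algebras with a semisimple member}\label{sec:ss}

In this section, we assume that some member of $\g$ is semisimple, and we localize the classification of abelian extensions and deformations.

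Let $\Sigma\subset X$ be the set of $p$ such that $\g_p$ is not semisimple. It is the zero set of the determinant of the Killing form of $\g_w$, which is a nonzero form of degree $2d$. Thus $\Sigma$ is finite and nonempty.

\begin{thm}\label{thm:ss}
Let $\g$ have a semisimple member and let $V$ be a representation.
\begin{itemize}
\item[\rm(1)] We have $\cH^2(\g,V)\cong\bigoplus_{p\in\Sigma}H^2(\hat\g_p,V[[z]])$. If $b_0=0$, the same holds in every degree $n\ge2$, and for $\Der(\g,V)$ in degree one.
\item[\rm(2)] For $p\in\Sigma$, we have
\[
j_2(p)=\dim H^1(\g_p,V)-\dim H^0(\g_p,V)+b_0 ,
\]
where $b_0$ is the dimension of the invariants of any semisimple member in $V$. All abelian extensions of $\g$ by $V$ split if and only if all these numbers vanish.
\item[\rm(3)] We have $\dim\cH^2(\g,\g)\ge\sum_{p\in\Sigma}(\dim\Der(\g_p)-d)\ge|\Sigma|\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $p\notin\Sigma$. The classical Whitehead lemmas and Theorem \ref{thm:main}(3) give $b_1=b_2=j_1(p)=j_2(p)=0$, and hence $\dim H^0(\g_p,V)=b_0$. If $b_0=0$, the semisimple algebra $\g_p$ has no invariants in $V$, so $H^*(\g_p,V)=0$. Now (1) follows from Corollary \ref{cor:local}.

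The formula in (2) is the difference of the cases $n=1$ and $n=0$ of Theorem \ref{thm:main}(3). Moreover $\dim\cH^2(\g,V)=\tau_2\ge\sum_pj_2(p)$, and $\tau_2=0$ if and only if all $j_2(p)$ vanish.

For $V=\g$ we have $b_0=0$, so $j_2(p)=\dim\Der(\g_p)-d$. There are finitely many semisimple Lie algebras of dimension $d$. Hence one $GL(\g)$-orbit of semisimple brackets contains infinitely many lines $\K^\times\pi_w$, and its closure contains every $\pi_w$. This orbit has dimension $d^2-d$. For $p\in\Sigma$, the orbit of $\g_p$ lies in its boundary. Therefore $d^2-\dim\Der(\g_p)<d^2-d$, which proves (3).
\end{proof}

For instance, (2) with $V=\K$ says that all central extensions of $\g$ split if and only if every member is perfect.

The localization also holds for the nonlinear Maurer-Cartan equation. By \eqref{eq:LSB}, the Nijenhuis-Richardson bracket makes $L=\bigoplus_{n\ge1}\fC^n(\g,\g)$ a differential graded Lie algebra, with $\fC^n$ in degree $n-1$ and differential $[\pi_w,-]_{\rm NR}$. The coefficients of $s^2$, $st$ and $t^2$ in its Maurer-Cartan equation are the three equations of \cite[\S3.1]{LSB} that describe deformations of $\g$.

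\begin{cor}
Let $\g$ have a semisimple member and let $A$ be a local Artinian $\K$-algebra with residue field $\K$. Then equivalence classes of deformations of $\g$ over $A$ correspond bijectively to families, indexed by $p\in\Sigma$, of equivalence classes of $\K[[z]]$-linear deformations of $\hat\g_p$ over $A$.
\end{cor}

\begin{proof}
Restriction is a morphism of differential graded Lie algebras from $L$ to $\prod_{p\in\Sigma}C^*(\hat\g_p,\hat\g_p)$. It is a quasi-isomorphism by Theorem \ref{thm:ss}(1) and the equality $\cE^0(\g)=0$. A quasi-isomorphism induces a bijection on gauge classes of Maurer-Cartan elements with coefficients in the maximal ideal of $A$ (\cite{Man}).
\end{proof}

\begin{ex}\label{ex:so3}
Let $\ell_1,\ell_2,\ell_3\in R_1$ be pairwise independent, and put $[e_i,e_j]_w=\ell_k(w)e_k$ for each cyclic permutation $(i,j,k)$ of $(1,2,3)$. Then $|\Sigma|=3$. For $p\in\Sigma$, the member $\g_p$ is the Lie algebra of plane motions, which has a four-dimensional derivation algebra. So $j_2(p)=1$ for $V=\g$.

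The sign changes of two basis vectors form a group of automorphisms of $\g$. The invariant part of $\dM_w:C^1\to C^2$ is a direct summand, given by a $3\times3$ matrix with determinant $\pm4\ell_1\ell_2\ell_3$. Hence each of the three cyclic stalks of $\cT^2$ has length one, and $\dim\cH^2(\g,\g)=3=|\Sigma|$.
\end{ex}

\section{The first Whitehead lemma and representation type}\label{sec:first}

In this section, we show that Weyl's theorem holds for no nonzero compatible Lie algebra. The main point is that invariants which move with $w$ force the sheaf $\cE^0$ of some irreducible representation to have nonzero $H^1$.

\begin{lem}\label{lem:const}
Suppose that $H^1(X,\cE^0(U))=0$ for every irreducible representation $U$ of $\g$. Then $\cE^0(V)=V^\g\otimes\cO$ for every completely reducible representation $V$.
\end{lem}

\begin{proof}
Let $Q\subset GL(V)$ be the smallest algebraic subgroup whose Lie algebra $\mathfrak k$ contains all $\rho(x)$ and $\mu(x)$. It is connected. Every finite dimensional rational $Q$-module is a representation of $\g$, and by minimality its $Q$-submodules are its subrepresentations. So $Q$ is reductive, and the right regular module $\K[Q]$ is a direct sum of irreducible representations of $\g$.

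Let $\cA=\cE^0(\K[Q])\subset\K[Q]\otimes\cO$. By hypothesis $H^1(X,\cA)=0$. Since $\g$ acts by left invariant vector fields, $\cA$ is a sheaf of subalgebras stable under left translations.

Let $\mathfrak m\subset\K[Q]$ be the ideal of the identity, and let $\cA_k$ be the image of $\cA$ in $(\K[Q]/\mathfrak m^{k+1})\otimes\cO$. It is coherent and $H^1(X,\cA_k)=0$. The $\mathfrak m$-adic filtration of $\cA_k$ has quotients
\[
\mathcal G_j\subset S^j\mathfrak k^*\otimes\cO,\qquad 0\le j\le k,
\]
which do not depend on $k$. Let $\cN\subset\mathfrak k^*\otimes\cO$ be the saturation of $\mathcal G_1$, and let $\mathfrak a\subset\mathfrak k\otimes F$ be the annihilator of its generic fiber $\cN_F$.

We claim that $\mathfrak a$ is the set of $\xi\in\mathfrak k\otimes F$ that kill $\cA_F$. By definition, $\xi\in\mathfrak a$ if and only if $(\xi f)(1)=0$ for all $f\in\cA_F$. Applying this to the left translates of $f$, we see that $\xi f$ vanishes at all points of $Q(\K)$. Hence $\xi f=0$, as claimed.

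It follows that the leading term of any $f\in\cA_F$ is killed by the constant vector fields $\partial_\xi$ with $\xi\in\mathfrak a$. Thus $\mathcal G_j\subset S^j\cN$. As $\cA$ is an algebra, these two sheaves have the same rank $r_j$. Suppose that $\cN\neq0$, and put $\nu=\deg\cN/\rk\cN$. Then $\deg\mathcal G_j\le\deg S^j\cN=j\nu r_j$, so
\[
0\le h^0(\cA_k)=\rk\cA_k+\deg\cA_k\le\sum_{j=0}^kr_j(1+j\nu).
\]
All $r_j$ are positive, so the right-hand side tends to $-\infty$ if $\nu<0$. Therefore $\deg\cN=0$, which also holds if $\cN=0$.

Consequently $\mathfrak a=\mathfrak a_0\otimes F$ for a subspace $\mathfrak a_0\subset\mathfrak k$. Since $\mathfrak a$ contains $\rho(x)+(t/s)\mu(x)$, it contains both $\rho(x)$ and $\mu(x)$. So these kill $\cA_F$. The module $V$ embeds in a sum of copies of $\K[Q]$, and the lemma follows.
\end{proof}

Makedonskyi \cite{Mak} proved that a finite dimensional Lie algebra over $\K$ is controlled wild, unless it is the direct sum of a semisimple algebra (possibly zero) and one of $0$, $\K$ and $\mathfrak{sl}_2\ltimes\K^2$. In particular, it is controlled wild if its radical has dimension at least $3$.

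\begin{thm}\label{thm:weyl}
Let $\g$ be any nonzero compatible Lie algebra.
\begin{itemize}
\item[\rm(1)] There is an irreducible representation $V$ with $\dim V\ge3$ such that $\Ext^1(\K,V)\ne0$ and $\Der(\g,V)\ne0$.
\item[\rm(2)] The algebra $\g$ is wild: its category of representations contains the category of finite dimensional modules over a controlled wild Lie algebra as a full subcategory.
\end{itemize}
\end{thm}

\begin{proof}
(1) The assertion passes from a quotient of $\g$ to $\g$. Dividing by a maximal proper ideal, we may assume that the adjoint representation is irreducible.

If $d=1$, a representation is an arbitrary pair of operators. Take an irreducible pair on $V=\K^3$. Then $\Der(\g,V)$ and $\Ext^1(\K,V)$ both have dimension $3$. From now on let $d\ge2$.

Suppose first that $H^1(X,\cE^0(V))\ne0$ for some irreducible $V$. Then $H^1(X,\cE^0(V)(-1))\ne0$ as well, and both groups are nonzero by Theorem \ref{thm:main}. If $\dim V\le2$, then $\cE^0(V)$ is $0$, or $V\otimes\cO$, or the kernel of a nonzero map $\cO^2\to\cO(1)$. Such a kernel is $\cO$ or $\cO(-1)$. None of these sheaves has $H^1$, so $\dim V\ge3$.

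In the remaining case, Lemma \ref{lem:const} applies. Let $\q\subset\gl(\g)$ be the Lie algebra generated by all $\ad_w(x)$. It acts irreducibly. Hence it is the sum of a semisimple algebra $\s$, which acts irreducibly, and of a space of scalars.

Let $r$ be the dimension of $\ad(\g_F)\subset\q\otimes F$. Let $\mathcal L\subset\wedge^r\q\otimes\cO$ be the line subbundle with generic fiber $\wedge^r\ad(\g_F)$. It is stable under $\g\otimes\cO(-1)$. So each $x\in\g$ gives a map $\mathcal L\to\mathcal L(1)$, that is, a linear form $\chi_w(x)$ in $w$. These forms define a one-dimensional representation $\chi$, and $\mathcal L\subset\cE^0(\wedge^r\q\otimes\chi^*)$.

The representation $\wedge^r\q\otimes\chi^*$ is completely reducible. By Lemma \ref{lem:const}, every generator of $\q$ acts on $\mathcal L_F$ by a scalar. Thus $\ad(\g_F)$ is an ideal of $\q\otimes F$. Its projection to $\s\otimes F$ is $\s'\otimes F$ for a sum $\s'$ of simple factors of $\s$. The projections of the generators of $\q$ lie in $\s'$, so $\s'=\s$. Being an ideal, $\ad(\g_F)$ therefore contains $\s\otimes F$.

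It follows that $\g_F$ is simple, and that $\ad:\g_F\to\s\otimes F$ is an isomorphism of Lie algebras and of $\s$-modules. By Schur's lemma, $\Hom_\s(\g,\s)$ is spanned by one isomorphism $\iota$. Hence $\ad_w=\ell(w)\iota$ for a linear form $\ell$. Take $V=\g$, which has dimension at least $3$. Then $b_0=0$, while $H^0(\g_p,\g)=\g$ at the zero $p$ of $\ell$. So $j_1(p)>0$, and both groups are nonzero by Theorem \ref{thm:main}.

(2) Take $V$ as in (1) and a nonsplit extension $0\to V\to V'\to\K\to0$. Let $\q'\subset\gl(V')$ and $\q\subset\gl(V)$ be the Lie algebras generated by the action of $\g$. The kernel of $\q'\to\q$ is a submodule of $\Hom(\K,V)=V$.

We have $H^1(\q,V)=0$, because $\q$ is semisimple or contains the scalars. So if the kernel were zero, the extension would split. Hence $\q'$ has an abelian ideal isomorphic to $V$, and it is controlled wild. Since the image of $\g$ generates $\q'$, its modules form a full subcategory of the representations of $\g$.
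\end{proof}

\section{Abelian extensions of compatible Lie algebras}\label{sec:second}

In this section, we construct nonzero second cohomology classes, first with adjoint coefficients and then with general coefficients.

\subsection{Homogeneous compatible Lie algebras}

\begin{defi}
A compatible Lie algebra $\g$ is {\bf homogeneous} if there is a linear action of the algebraic group $SL(W)$ on $\g$ such that
\[
\gamma[x,y]_w=[\gamma x,\gamma y]_{\gamma w},\quad\forall~\gamma\in SL(W),~w\in W,~x,y\in\g .
\]
\end{defi}

The group $SL(W)$ is transitive on $W\setminus\{0\}$, so all members of a homogeneous algebra are isomorphic. They are not semisimple, because the set $\Sigma$ of Section \ref{sec:ss} is never empty.

\begin{pro}\label{pro:hom}
Let $d\ge2$ and $\cH^2(\g,\g)=0$. Then $\g$ is homogeneous. If in addition $\tr\ad_w(x)=0$ for all $w$ and $x$, then $\g=\g^2$.
\end{pro}

\begin{proof}
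For $\xi\in\mathfrak{sl}(W)$, the cochain $w\mapsto\pi_{\xi w}$ is closed, since any two members are compatible. So it is exact, and there is $A\in\gl(\g)$ with
\begin{equation}\label{eq:equiv}
A[x,y]_w=[Ax,y]_w+[x,Ay]_w+[x,y]_{\xi w}.
\end{equation}
The pairs $(A,\xi)$ satisfying \eqref{eq:equiv} form a Lie algebra, which thus maps onto $\mathfrak{sl}(W)$. By Levi's theorem, this map has a homomorphic section $\xi\mapsto(\theta(\xi),\xi)$. Integrating $\theta$, we see that $\g$ is homogeneous.

Let $h(s,t)=(s,-t)$ and $e(s,t)=(t,0)$. The element $th-2se$ sends $w=(s,t)$ to $-tw$. By \eqref{eq:equiv},
\[
D_w=t\theta(h)-2s\theta(e)-t\,\mathrm{Id}
\]
is a derivation of $\g_w$. It is linear in $w$, and $\tr D_w=-td$.

Now assume that all $\ad_w(x)$ are traceless and that $\g\ne\g^2$. Choose a highest weight vector $\varphi$, of weight $k$, in the $\mathfrak{sl}(W)$-module $(\g/\g^2)^*$. Then $\varphi\circ\theta(e)=0$ and $\varphi\circ\theta(h)=-k\varphi$, so $\varphi\circ D_w=-t(k+1)\varphi$. The cochain
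\[
\omega_w(x,y)=\varphi(x)D_wy-\varphi(y)D_wx
\]
lies in $\fC^2(\g,\g)$. It is closed, because it is the product of two $1$-cocycles of $\g_w$. We have
\[
\tr\omega_w(x,-)=t(k+1-d)\varphi(x).
\]
On the other hand, $\tr(\dM_wN)(x,-)=\tr\ad_w(Nx)=0$ for all $N\in\gl(\g)$. Since $\omega$ is exact, $k+1=d$. This forces $\g^2=0$. But then $\cH^2(\g,\g)=\fC^2(\g,\g)\ne0$, a contradiction.
\end{proof}

\subsection{Existence of nonsplit abelian extensions}

\begin{pro}\label{pro:char}
Suppose that $\g$ has a one-dimensional representation $\psi$ with $\psi_w\ne0$ for all $w\ne0$. Then $\cH^2(\g,U)\ne0$ for some representation $U$.
\end{pro}

\begin{proof}
Assume the contrary. By the long exact sequence of the complexes \eqref{eq:LSB}, the functor $\Der(\g,-)$ is then exact. By Theorem \ref{thm:weyl}, there is $V$ with $\Der(\g,V)\ne0$. Let $J_n=\K[\varepsilon]/(\varepsilon^n)$, on which $x\in\g_w$ acts by $\psi_w(x)\varepsilon$. The representation $V\otimes J_n$ has a filtration with $n$ quotients equal to $V$. Hence
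\begin{equation}\label{eq:grow}
\dim\Der(\g,V\otimes J_n)=n\dim\Der(\g,V).
\end{equation}
We show that the left-hand side is bounded.

By hypothesis, $\psi:\g\otimes\cO(-1)\to\cO$ is onto. Its kernel $\mathcal I$ is a subbundle of ideals. Let $\cP^j$ be the $j$-th cohomology sheaf of $C^*(\mathcal I,V\otimes\cO)$. The section $1$ of the quotient $\cO$ acts on $\cP^j$ by a global endomorphism $T$.

Take coefficients in $V\otimes J_n\otimes\cO$ in the exact sequence of complexes
\[
0\to C^{*-1}(\mathcal I)\xrightarrow{\psi\wedge}C^*(\g\otimes\cO(-1))\to C^*(\mathcal I)\to0 .
\]
Since $\mathcal I$ acts trivially on $J_n$, the connecting map is, up to sign, the endomorphism $T+\varepsilon$ of $\cP^j\otimes J_n$. The commuting maps $T+\varepsilon$ and $\varepsilon^n$ are injective on $\cP^j[\varepsilon]$. The cokernel of the first is $\cP^j$, with $\varepsilon$ acting as $-T$. By the snake lemma, the connecting map therefore has the same kernel and cokernel as $T^n$ on $\cP^j$. We obtain
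\[
0\to\coker(T^n|_{\cP^{j-1}})\to\cE^j(V\otimes J_n)\to\ker(T^n|_{\cP^j})\to0 .
\]
The endomorphism algebra of $\cP^j$ is finite dimensional. So $\cP^j=\cP^j_0\oplus\cP^j_1$, with $T$ nilpotent on the first summand and invertible on the second. For large $n$, the outer terms above are $\cP^{j-1}_0$ and $\cP^j_0$. Theorem \ref{thm:main} now gives
\[
\dim\Der(\g,V\otimes J_n)\le h^1(\cP^0_0(-1))+h^0(\cP^0_0(-1))+h^0(\cP^1_0(-1)),
\]
which contradicts \eqref{eq:grow}.
\end{proof}

Combining the two propositions, we obtain the main result of this section.

\begin{thm}\label{thm:second}
Let $\g$ be a compatible Lie algebra with $\dim\g\ge2$. If every abelian extension of $\g$ splits, then $\g$ is homogeneous, and all its members are isomorphic to one perfect Lie algebra which is not semisimple.
\end{thm}

\begin{proof}
The hypothesis says that $\cH^2(\g,V)=0$ for all $V$. By Proposition \ref{pro:hom}, $\g$ is homogeneous. It remains to show that the members are perfect.

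Let $\Psi=H^0(X,\cE^1(\K))\subset\Hom(W,\g^*)$. This is the space of one-dimensional representations of $\g$. By Proposition \ref{pro:char}, it contains no injective map. The map $w\mapsto\tr\ad_w(-)$ belongs to $\Psi$. It is $SL(W)$-equivariant, hence injective or zero, and so it is zero. Proposition \ref{pro:hom} now gives $\g=\g^2$.

An element of $\Psi$ of rank one has the form $\ell(w)\varphi$. Then $\varphi$ kills $[\g,\g]_w$ whenever $\ell(w)\ne0$, and so it kills $\g^2=\g$. This is impossible. Therefore $\Psi=0$.

For the trivial representation, the equality $\cH^2(\g,\K)=0$ and Theorem \ref{thm:main}(1) give $\cT^2=0$ and $a_{1,i}\ge0$ for all $i$. Together with $\Psi=0$, this forces $\cE^1(\K)=0$. By Theorem \ref{thm:main}(3), $H^1(\g_p,\K)=0$ for every $p$.
\end{proof}

\begin{rmk}
The hypothesis $\dim\g\ge2$ is necessary, since $\fC^2(\g,V)=0$ for $d=1$. We do not know whether a homogeneous compatible Lie algebra with perfect members can satisfy $\cH^2(\g,V)=0$ for all $V$. By Theorem \ref{thm:second}, this is the only case in dimension at least two in which the second Whitehead lemma could hold.
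\end{rmk}

\begin{thebibliography}{99}

\bibitem{DZ} B. Dubrovin and Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov-Witten invariants, arXiv:math/0108160.

\bibitem{GLLL} X. Garc\'ia-Mart\'inez, M. Ladra, B. Leite da Cunha and S. A. Lopes, Representations of compatible Lie algebras, arXiv:2606.29032.

\bibitem{GZ} I. M. Gelfand and I. Zakharevich, Webs, Veronese curves, and bihamiltonian systems, \emph{J. Funct. Anal.} 99 (1991), 150--178.

\bibitem{GS} I. Z. Golubchik and V. V. Sokolov, Factorization of the loop algebras and compatible Lie brackets, \emph{J. Nonlinear Math. Phys.} 12 (2005), suppl. 1, 343--350.

\bibitem{LSB} J. Liu, Y. Sheng and C. Bai, Maurer-Cartan characterizations and cohomologies of compatible Lie algebras, \emph{Sci. China Math.} 66 (2023), 1177--1198; arXiv:2102.04742.

\bibitem{LZ} S.-Q. Liu and Y. Zhang, Bihamiltonian cohomologies and integrable hierarchies I: a special case, \emph{Comm. Math. Phys.} 324 (2013), 897--935; arXiv:1208.5847.

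\bibitem{Mak} I. Makedonskyi, On wild Lie algebras, arXiv:1202.1401.

\bibitem{Man} M. Manetti, Deformation theory via differential graded Lie algebras, arXiv:math/0507284.

\bibitem{Pan} A. Panasyuk, Compatible Lie brackets: towards a classification, \emph{J. Lie Theory} 24 (2014), 561--623.

\bibitem{Zus} P. Zusmanovich, A converse to the second Whitehead lemma, \emph{J. Lie Theory} 18 (2008), 295--299.

\end{thebibliography}

\end{document}
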